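\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=false}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Small points in Kummer extensions]{Small points in Kummer extensions of rank one Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_0$ be a finitely generated module of separable points of a sign-normalized rank one Drinfeld module, for instance the exponentials of Stark units. We consider the field generated by the $P$-division points of $\Gamma_0$ for all primes $P$. We prove that its points outside the division hull of $\Gamma_0$ have canonical height bounded away from zero. This is the analogue of R\'emond's conjecture in degree one, for all squarefree levels at once. The proof rests on a theorem about the distribution of poles in Kummer covers, uniform in $P$, which we obtain from Harder--Narasimhan filtrations and linear recurrences.
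\end{abstract}

\subjclass[2020]{Primary 11G09; Secondary 11G50, 11R58, 14H60}
\keywords{Drinfeld modules, Stark units, canonical height, R\'emond's conjecture, Kummer theory}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

An $n$-th root of $2$ has Weil height:
$$h(2^{1/n})=\frac{\log 2}{n}.$$
A conjecture of R\'emond (\cite{REM}, Conjecture 3.4) predicts that fields generated by radicals have no small points except the obvious ones. Its degree one case says that, if $\Gamma$ is the division hull of a finitely generated subgroup of $\overline{\mathbb Q}^\times$, then the height is bounded away from zero on $\mathbb Q(\Gamma)^\times\setminus\Gamma$. For roots of unity this is a theorem of Amoroso and Dvornicich \cite{AD}. For radicals whose orders involve a fixed finite set of primes, we refer to Amoroso \cite{AMO}, Plessis \cite{PLE}, and Conti, Del Corso, Plessis and Terracini \cite{CDPT}. Their bounds depend on the primes. To our knowledge, no bound independent of the prime $\ell$ is known even for the fields $\mathbb Q(\zeta_\ell,2^{1/\ell})$.

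In positive characteristic, the multiplicative group is replaced by a rank one Drinfeld module and the Weil height by the canonical height of Denis \cite{DEN}. Natural finitely generated submodules come from the units of Taelman \cite{TAE} and the Stark units of Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}. The class formula for these units is now known in great generality (\cite{ANT2}, \cite{CGL}), but much less is known about the fields obtained by dividing them. Height gaps in abelian extensions were proved by David and Pacheco \cite{DP} and by Bauch\`ere \cite{BAU}. In Kummer extensions the usual congruences fail, as they do over number fields. The Frobenius element at a small prime varies with the place, and the gain at the ramified prime tends to zero as the level grows.

In this paper, we overcome this difficulty for all squarefree levels.

\bigskip

We now state the results precisely.

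Let $K/\mathbb F_q$ be a global function field, $\infty$ a place of $K$, and $A$ the ring of functions regular away from $\infty$. Let $\phi$ be a sign-normalized rank one Drinfeld $A$-module, defined over a finite separable extension $F/K$, and let $\hh$ be its canonical height. Let $\Gamma_0\subset F$ be a finitely generated $A$-module for the action of $\phi$. For a maximal ideal $P$ of $A$, we set:
\begin{align*}
\Gamma&=\{x\in\overline K,\ \phi_a(x)\in\Gamma_0\text{ for some }a\in A\setminus\{0\}\},\\
\Gamma_P&=\{x\in\overline K,\ \phi_a(x)\in\Gamma_0\text{ for all }a\in P\}.
\end{align*}
We write $F_P=F(\Gamma_P)$, and we denote by $F_{\rm sf}$ the compositum of all the fields $F_P$. It is generated by the division points of $\Gamma_0$ of squarefree level.

Our main result is the following (see Section \ref{AllPrimes}):

\begin{theoremx}\label{main}
There exists $c>0$ such that:
$$\forall x\in F_{\rm sf}\setminus\Gamma,\quad \hh(x)\geq c.$$
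\end{theoremx}

For the Carlitz module $C$, this applies to the field generated by the roots of all the polynomials $C_P(X)-1$. For $q>2$ this field is the counterpart of the compositum of all the fields $\mathbb Q(\zeta_\ell,2^{1/\ell})$. We do not prove the whole analogue of R\'emond's conjecture: levels divisible by squares, and points of higher degree over $F_{\rm sf}$, are not treated.

\medskip

Theorem \ref{main} comes from a statement about one prime, which is uniform in the base field. We first enlarge $F$ as explained in Section \ref{Notation}. We call an extension $F'/F$ \emph{$P$-admissible} if it is finite, separable, unramified above $P$, and has the same constant field as $F$. We show (see Section \ref{OnePrime}):

\begin{theoremx}\label{relative}
There exist $\varepsilon>0$ and $m_0$ with the following property. If $\deg P\geq m_0$, if $F'$ is $P$-admissible, and if $x\in F'F_P$ satisfies $\hh(x)\leq\varepsilon$, then:
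$$x\in F'+\Gamma_P.$$
\end{theoremx}

The key step concerns arbitrary functions with few poles. Let $k=\overline{\mathbb F}_q$ and let $D$ be an effective divisor of $F$. For a finite dimensional $k$-vector space $V\subset\overline K$, let $h_D(V)$ be the normalized degree of the poles of $V$ in excess of $D$ (see Section \ref{Notation}). Let $G=\Gal(F_P/F)$. The conjugates of a function $y$ could a priori have $|G|$ times as many excess poles as $y$. We prove that this does not happen (see Section \ref{Poles}):

\begin{theoremx}\label{spread}
For every $D$ there exist $\varepsilon>0$, $C$ and $m_0$ with the following property. If $\deg P\geq m_0$, if $F'$ is $P$-admissible, and if $y\in F'F_Pk$ satisfies $h_D(y)\leq\varepsilon$, then:
$$h_D(k[G]y)\leq C\,h_D(y).$$
\end{theoremx}

Thus we may apply any element of the group ring to a small point. Theorem \ref{relative} then follows from a computation with characters at the places above $P$.

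\medskip

Let us describe the proof of Theorem \ref{spread}. In the cyclotomic cover of level $P$, the eigenbundle of a character has degree proportional to the sum of the $q$-adic digits of its exponent, as in Thakur's theory of Gauss sums \cite{THA}.

Firstly, we modify these bundles above $P$ so that only the digits in a window of bounded length contribute. The model for this modification is Raynaud's bundle of locally exact differentials \cite{RAY}. The modified bundle has enough sections to cancel the poles of $y$.

Secondly, we show that every section involves few digits of the window, in the Kummer directions as well as in the cyclotomic one.

Thirdly, we deduce that the Fourier coefficients of $y$ satisfy short linear recurrences, as in the decoding of BCH codes (\cite{MS}, Chapter 9). Moving the window forces the recurrences to have constant coefficients, and so a long run of Fourier coefficients vanishes.

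%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation}\label{Notation}

Let $p$ be the characteristic of $K$, let $\mathbb F_q$ be its constant field, and let $\tau$ be the $q$-th power map. For a non-zero ideal $I$ of $A$, we set $\deg I=\dim_{\mathbb F_q}A/I$. We extend $\deg$ to fractional ideals and to $K^\times$. We fix $t\in A\setminus\mathbb F_q$ and generators $\gamma_1,\ldots,\gamma_r$ of $\Gamma_0$, with $r\geq1$.

\medskip

We use the following facts from the theory of Hayes (\cite{GOS}, Sections 7.4--7.6; see also \cite{ANT}, Section 3.2). The coefficients of $\phi_a$ lie in the integral closure $O_H$ of $A$ in a finite abelian extension $H/K$, and the leading one is a root of unity. For a maximal ideal $P$, the module $\phi[P]\simeq A/P$ is the kernel of a monic $\phi_P\in O_H\{\tau\}$. We have $\phi_P\equiv\tau^{\deg P}\pmod P$, and the coefficient of $\tau^0$ generates $PO_H$. The extension $H(\phi[P^n])/H$ has group $(A/P^n)^\times$. It is totally ramified above $P$ and unramified outside $P$ and $\infty$.

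Theorem \ref{main} only becomes stronger when $F$ is enlarged. We may thus assume that $F$ contains $H$ and $\phi[I]$ for some non-zero proper ideal $I$. Let $v$ be a place of $F$ above $\infty$. The Galois group of $F_v$ acts on the period lattice through $A^\times=\mathbb F_q^\times$, and trivially modulo $I$. Hence $F_v$ contains the periods, and so all torsion points. Furthermore, $\Gamma$ lies in the finite separable extension of $F_v$ generated by logarithms of $\gamma_1,\ldots,\gamma_r$. In particular the constant field of $F(\Gamma)$ is finite. \textbf{From now on, we also assume that it equals the constant field $\mathbb F_{q^f}$ of $F$.}

Let $\Sigma$ be the finite set of places of $K$ formed by $\infty$, the places which ramify in $F$, and those below a pole of some $\gamma_l$.

\medskip

Let $X/k$ be the smooth projective curve with function field $Fk$. Let $g$ be its genus and let $d=[Fk:Kk]$. Let $E/Fk$ be a finite extension. We normalize each place $w$ of $E$ so that it extends the order of vanishing at a point of $X$. We give $w$ the \emph{mass} $c_w=e_w/[E:Fk]$, where $e_w$ is the ramification index. The places above one point of $X$ have total mass $1$.

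Let $D$ be an effective divisor of $F$, and let $D_w$ be its multiplicity at the point below $w$. For a finite dimensional $k$-vector space $V\subset E$, we set $w(V)=\min_{y\in V}w(y)$ and:
$$h_D(V)=\sum_wc_w\max\{0,-w(V)-D_w\}.$$
This number does not depend on $E$. It is increasing and subadditive in $V$. We write $h_D(y)=h_D(ky)$, so that $h=h_0$ is the Weil height. For $y\neq0$, the product formula gives:
\begin{equation}\label{zeros}
\sum_wc_w\max\{0,w(y)\}=h(y)\leq\deg D+h_D(y).
\end{equation}

The canonical height is $\hh(x)=\lim_nq^{-n\deg t}h(\phi_{t^n}(x))$. It is subadditive, it satisfies $\hh(\phi_a(x))=q^{\deg a}\hh(x)$, and $\hh-h$ is bounded (\cite{DEN}). There is a divisor $D_\phi\geq0$, supported above $\infty$, such that $w(x)<-D_{\phi,w}$ implies $w(\phi_t(x))=q^{\deg t}w(x)$. Then $h_{D_\phi}(\phi_t(x))\geq q^{\deg t}h_{D_\phi}(x)$, and therefore:
\begin{equation}\label{compare}
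h_{D_\phi}(x)\leq\hh(x).
\end{equation}

\medskip

For a vector bundle on a curve, $\mu$ denotes its slope, and $\mu_{\max},\mu_{\min}$ denote the extreme slopes of its Harder--Narasimhan filtration. We use three standard facts.
\begin{itemize}
\item[(V1)] The Harder--Narasimhan filtration commutes with pull-back by a finite separable morphism of smooth projective curves (\cite{GIE}, Lemma 1.1).
\item[(V2)] In a family of vector bundles, $\mu_{\max}$ is upper semicontinuous (\cite{SHA}).
\item[(V3)] A bundle on $X$ with $\mu_{\min}\geq2g$ is generated by its global sections (by Serre duality).
\end{itemize}

Constants may depend on $\phi$, $F$, $\Gamma_0$ and on the divisors under consideration, but never on $P$ or $F'$. We say that $P$ is \emph{large} if $\deg P$ exceeds such a constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Kummer extensions of prime level}

Let $P$ be a large maximal ideal of $A$ and let $F'$ be $P$-admissible. We set:
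$$m=\deg P,\quad Q=q^m,\quad L=F'F_P.$$
In particular $Q>2$, $P\notin\Sigma$, and the divisors we consider have no point above $P$.

\subsection{Galois groups and ramification}${}$

\medskip

By the Riemann--Roch theorem, there exists $a_0\in P^{-1}\setminus\{0\}$ such that $m+\deg a_0$ is at most a constant. As $P$ is large, $a_0\notin A$, so $a_0$ generates $P^{-1}/A$. Since $\phi(\overline K)$ is divisible, we can choose $z_1,\ldots,z_r$ such that:
$$\forall a\in P,\quad\phi_a(z_l)=\phi_{aa_0}(\gamma_l).$$
Then $\Gamma_P$ is generated by $\Gamma_0$, $\phi[P]$ and the $z_l$. We have $\alpha_l:=\phi_P(z_l)\in F$.

Let $B=\Gal(F_P/F(\phi[P]))$. The map $b\mapsto(b(z_l)-z_l)_l$ embeds $B$ in $\phi[P]^r$, and $G/B=(A/P)^\times$ acts on $B$ by scalar multiplication. Thus $B$ is an $A/P$-vector space, of dimension $\kappa\leq r$. Since $|G/B|$ is prime to $p$, we can write:
$$G=B\rtimes T,\qquad T=\{\sigma_a,\ a\in(A/P)^\times\}.$$
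The commutator subgroup of $G$ is $B$. Any normal subgroup which surjects onto $T$ is equal to $G$.

\begin{lemma}\label{galois}
We have $\Gal(Lk/F'k)=G$. Furthermore:
$$\phi(L)_{\rm tors}=\phi(F')_{\rm tors}\oplus\phi[P].$$
\end{lemma}

\begin{proof}
The inertia groups above $P$ generate a normal subgroup of $G$ which surjects onto $T$, so they generate $G$. Since $F'k/F$ is unramified above $P$, they all lie in $\Gal(Lk/F'k)$. Torsion points of order prime to $P$ are unramified above $P$, so those in $L$ are fixed by $G$. Finally $F'(\phi[P^2])/F'$ is abelian of degree $Q(Q-1)>|T|$, so it is not contained in $L$.
\end{proof}

We set:
$$\epsilon_P=\frac{2r}{Q-1}.$$

\begin{lemma}\label{different}
Let $\mathfrak d$ be the different of $F_Pk/F(\phi[P])k$. There is an effective divisor $D_0$ of $F$, supported above $\Sigma$ and independent of $P$, such that $w(\mathfrak d)\leq D_{0,w}$ if $w\nmid P$, and $w(\mathfrak d)\leq\epsilon_P$ if $w\mid P$.
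\end{lemma}

\begin{proof}
Above $\infty$, the completions of $F_P$ lie in fixed finite separable extensions (Section \ref{Notation}).

Let $w$ be a finite place. Consider a local equation $\sum_{i=0}^mc_iu^{q^i}=\beta$, where the $c_i$ are integral, $c_m=1$, and $c_0$ is a unit. If $w(\beta)\geq0$, then $u$ generates an unramified extension. Otherwise $1/u$ is a root of the monic integral polynomial $W^Q-\beta^{-1}\sum_ic_iW^{Q-q^i}$, whose derivative is $\beta^{-1}c_0W^{Q-2}$. In both cases, the different has valuation at most $2\max\{0,-w(\beta)\}$.

If $w\nmid P$, we apply this to $\phi_P(z_l)=\alpha_l$. Here $\alpha_l$ is integral when $\gamma_l$ is. Otherwise $w(\alpha_l)=q^{m+\deg a_0}w(\gamma_l)$, which is bounded.

If $w\mid P$, choose $\zeta\in k$ with $w(\alpha_l-\phi_P(\zeta))\geq1$. Let $\xi$ generate $\phi[P]$, so that $w(\xi)=1/(Q-1)$, and write $z_l=\zeta+\xi u$. The equation:
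$$\xi^{-Q}\phi_P(\xi u)=\xi^{-Q}(\alpha_l-\phi_P(\zeta))$$
has the above form, with $w(\beta)\geq-1/(Q-1)$.

The different of a compositum divides the product of the differents. The lemma follows.
\end{proof}

The extension $F(\phi[P])/F$ is unramified outside $P$. So $D_0$ also bounds the different of $F_Pk/Fk$ away from $P$. Let $\Tr=\sum_{b\in B}b$, and let $\mathfrak t$ be the sheaf of ideals obtained by applying $\Tr$ to the regular functions. By \cite{SER}, Chapter III, Proposition 7, we have $w(\mathfrak t)\leq w(\mathfrak d)$ for all $w$.

\subsection{Weights}\label{Weights}${}$

\medskip

Let $\mathbb F\subset k$ be the field with $Q$ elements. We fix an isomorphism $a\mapsto\bar a$ from $A/P$ onto $\mathbb F$. Everything below holds for each of the $m$ choices.

We say that $y\in Lk$ has \emph{weight} $N\in\mathbb Z/(Q-1)\mathbb Z$ if $\sigma_a(y)=\bar a^Ny$ for all $a$. Every $y$ is the sum of its components $y_N\in k[T]y$ of weight $N$. For $j\in\mathbb Z/m\mathbb Z$, we say that a place $w\mid P$ has \emph{type} $j$ if $w(a-\bar a^{q^j})>0$ for all $a\in A$. There are $d$ points of $X$ of each type.

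Write $N=\sum_{i=0}^{m-1}N_iq^i$ in base $q$, with $0\leq N<Q-1$, and read the indices modulo $m$. Let $\nu_j(N)\in[0,1)$ be the fractional part of $q^{m-j}N/(Q-1)$, for $1\leq j\leq m$. Then:
\begin{equation}\label{digits}
q\,\nu_j(N)=N_{j-1}+\nu_{j-1}(N),\qquad\sum_j\nu_j(N)=\frac1{q-1}\sum_iN_i.
\end{equation}
At a place of type $j$, a generator $\xi$ of $\phi[P]$ is a uniformizer of $(Lk)^B$, and $\sigma_a(\xi)/\xi$ reduces to $\bar a^{q^j}$. Hence, if $y\neq0$ is $B$-invariant of weight $N$ and $w$ has type $j$:
\begin{equation}\label{stick}
w(y)\equiv\nu_j(N)\pmod{\mathbb Z}.
\end{equation}

We choose a basis of $B$, which gives coordinates $b=(b_1,\ldots,b_\kappa)\in\mathbb F^\kappa$. For $I\in\{0,\ldots,Q-1\}^\kappa$, there are unique elements $\partial_I\in\mathbb F[B]$ such that:
$$\forall b\in B,\ \forall y\in Lk,\quad b(y)=\sum_Ib_1^{I_1}\cdots b_\kappa^{I_\kappa}\,\partial_I(y).$$
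Let $|I|=\sum_lI_l$, let $I^*=(Q-1,\ldots,Q-1)$, and let $\ee_1,\ldots,\ee_\kappa$ be the standard basis of $\mathbb Z^\kappa$. We have:
$$\partial_0=1,\qquad\partial_{I^*}=\pm\Tr,\qquad\partial_I\partial_{I'}=\binom{I+I'}{I}\partial_{I+I'}.$$
The last product is non-zero exactly when there is no carry in base $p$ in the sum $I+I'$. If $y$ has weight $N$, then $\partial_Iy$ has weight $N+|I|$. The letter $\pi$ will always denote a power of $p$ with $1\leq\pi<Q$. The elements $\partial_{\pi\ee_l}$ generate the algebra $\mathbb F[B]$.

\begin{lemma}\label{primitive}
For all $\pi$ and $l$, there exists $v_l\in F_Pk$ of weight $-\pi$ such that $b(v_l)=v_l+b_l^\pi$ for all $b\in B$, and $w(v_l)\geq-\epsilon_P$ for all $w\mid P$.
\end{lemma}

\begin{proof}
Since $w(\mathfrak t)\leq\epsilon_P$ above $P$, there exists $z$ with $\Tr(z)=1$ and $w(z)\geq-\epsilon_P$ for all $w\mid P$. After averaging over $T$, we may assume that $z$ has weight $0$. We take $v_l=\pm\partial_{I^*-\pi\ee_l}(z)$.
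\end{proof}

\subsection{Two vanishing lemmas}${}$

\medskip

Let $D$ be an effective divisor of $F$.

\begin{lemma}\label{runs}
There exists $\eta>0$ with the following property. If $y\in Lk\setminus\{0\}$ is $B$-invariant of weight $N$ and $h_D(y)\leq\eta$, then $\nu_j(N)<1-\eta$ for all $j$.
\end{lemma}

\begin{proof}
Let $\eta=q^{-n}$ with $n=2\deg D+5$, and suppose that $1-\nu_j(N)\leq\eta$. By \eqref{digits}, the positive numbers $1-\nu_j(N),1-\nu_{j-1}(N),\ldots$ are multiplied by $q$ at each step until they exceed $1/q$. So at least $n-1$ of them lie in $(\eta,1/q]$. At a place of one of these types, \eqref{stick} gives either $w(y)\geq1/2$ or $w(y)<-\eta$. The places of the second kind have total mass at most $1$. Now \eqref{zeros} gives $(n-2)/2\leq\deg D+1$, a contradiction.
\end{proof}

\begin{lemma}\label{twostep}
There exists $\eta>0$ with the following property, for $P$ large. Let $y\in Lk$ have weight $-\pi$. If $b(y)-y\in F'k$ for all $b\in B$, and if $h_D(k[G]y)\leq\eta$, then $y=0$.
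\end{lemma}

\begin{proof}
The map $b\mapsto b(y)-y$ is additive and its values have weight $0$. Thus $b(y)-y=\sum_lb_l^\pi\partial_{\pi\ee_l}y$. Let $y_1,\ldots,y_n$ be a $k$-basis of the span of these values, so that $n\leq r$. Suppose that $y_0:=y$ is non-zero. As its weight is non-zero, $y_0,\ldots,y_n$ are linearly independent over $k$.

By Lemma \ref{galois}, $Lk=L\otimes_{\mathbb F_{q^f}}k$. Let $\Theta$ be the $k$-linear endomorphism of this field which is $\tau^f$ on $L$. It commutes with $G$. It multiplies heights by $q^f$, so its fixed field is $k$. Hence the Casorati determinant:
$$\Delta=\det(\Theta^sy_i)_{0\leq s,i\leq n}$$
is non-zero. It is $B$-invariant of weight $-\pi$.

We have $h_{q^fD}(\Theta V)=q^fh_D(V)$ for every $V$. With $C=1+q^f+\cdots+q^{fr}$, we get $h_{CD}(\Delta)\leq C\eta$. But $\nu_j(-\pi)\geq1-q/(Q-1)$ for some $j$. For $\eta$ small and $P$ large, this contradicts Lemma \ref{runs} for the divisor $CD$.
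\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Vector bundles attached to a window of digits}

Let $\ell\geq1$ be an integer. In this section, how large $P$ must be may depend on $\ell$, but the other constants do not. We set:
$$J=\{m-\ell,\ldots,m-1\},\qquad s_J(N)=\sum_{i\in J}N_i,\qquad R=q^{m-\ell-r}.$$

\subsection{Construction}${}$

\medskip

We call a point of $X$ \emph{inactive} if it lies above $P$ and its type $j$ satisfies $j-1\notin J$. For each inactive point $x$, we choose $\Lambda_x\in{\rm GL}_{q-1}(k)$. Let $\mathcal E$ be the vector bundle on $X$ with generic fiber $(F_Pk)^{q-1}$ defined as follows. A vector $u$ lies in the stalk at $x$ if, for all $w\mid x$ and $1\leq n\leq q-1$:
\begin{equation}\label{lattice}
w((\Lambda_xu)_n)\geq\frac nq-1\quad\text{if $x$ is inactive},\qquad w(u_n)\geq0\quad\text{otherwise}.
\end{equation}
The ring $k[G]$ acts on $\mathcal E$ coordinatewise. Let $\mathcal W_N$ be the subbundle of $B$-invariant vectors of weight $N$. It has rank $q-1$.

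\begin{lemma}\label{balanced}
We have $\deg\mathcal W_N=-d\,s_J(N)$. The matrices $\Lambda_x$ can be chosen so that, for all $N$:
$$\mu_{\max}(\mathcal W_N)\leq1-\frac{d\,s_J(N)}{q-1}.$$
\end{lemma}

\begin{proof}
By \eqref{stick} and the product formula, the regular $B$-invariant functions of weight $N$ form a line bundle $\mathcal L_N$ of degree $-d\sum_j\nu_j(N)$. At an inactive point of type $j$, the $n$-th condition in \eqref{lattice} allows the extra value $\nu_j(N)-1$ exactly when $n\leq N_{j-1}$. So $\mathcal W_N/\mathcal L_N^{\oplus(q-1)}$ has length $N_{j-1}$ there. The degree is now given by \eqref{digits}.

Fix $N$. If the $\Lambda_x$ are permutation matrices, then $\mathcal W_N$ is a direct sum of line bundles. By distributing the modifications cyclically among the coordinates, we can make their degrees differ by at most $1$. By (V2), the inequality for $N$ holds on a non-empty open subset of the irreducible variety $\prod_x{\rm GL}_{q-1}$. These finitely many open sets have a common $k$-point.
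\end{proof}

We fix such a choice. Let $U\subset F_Pk$ be the $Fk$-vector space spanned by the elements $u$ of weight $N\in\{0,\ldots,R-1\}$ such that $\partial_Iu=0$ whenever some $I_l\geq R$. Let $\mathcal U\subset\mathcal E$ be the subbundle with generic fiber $U^{q-1}$.

\begin{lemma}\label{bottom}
The bundle $\mathcal U$ has rank $(q-1)R^{\kappa+1}$. For $P$ large:
$$\mu(\mathcal U)\geq-\deg D_0-1.$$
\end{lemma}

\begin{proof}
Choose a total order on $\{0,\ldots,R-1\}^\kappa$ for which $|I|$ is non-decreasing. Let $\mathcal U_{N,I}\subset\mathcal U$ consist of the vectors of weight $N$ killed by $\partial_{I'}$ for all $I'>I$. For fixed $N$, these subbundles filter the part of $\mathcal U$ of weight $N$. The map $\partial_I$ embeds the graded piece of index $I$ in $\mathcal W_{N+|I|}$.

If $u\in\mathcal E$ has weight $N+|I|$, then $\partial_{I^*-I}u$ lies in $\mathcal U_{N,I}$, and its image is $\pm\Tr(u)$. So the image of the graded piece contains the part of weight $N+|I|$ of $\mathfrak t\mathcal W$, where $\mathcal W=\bigoplus_N\mathcal W_N$. This gives the rank.

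Since $N+|I|<(r+1)R\leq q^{m-\ell}$, the bundle $\mathcal W_{N+|I|}$ has degree $0$. By Lemma \ref{different}, the part of $\mathcal W/\mathfrak t\mathcal W$ away from $P$ has length at most $(q-1)\deg D_0$ in each weight. The part above $P$ has length at most $2r(q-1)dm$ for all weights together. Therefore:
$$\mu(\mathcal U)\geq-\deg D_0-\frac{2rdm}{R}.\qedhere$$
\end{proof}

\subsection{The digits of global sections}${}$

\medskip

Write a multi-index as $I=I^J+I^0$, where the entries of $I^J$ are divisible by $q^{m-\ell}$ and those of $I^0$ lie in $[0,q^{m-\ell})$. Let $S(I)$ be the sum of the digits in base $p$ of all the entries of $I$.

Let $D_1$ be an effective divisor of $F$ of degree at least $2g+1$. We set $C_1=(q-1)(\deg D_1+1)$. Lemma \ref{balanced} shows that:
\begin{equation}\label{socle}
H^0(X,\mathcal W_N(D_1))\neq0\quad\Longrightarrow\quad s_J(N)\leq C_1.
\end{equation}
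The next proposition is the corresponding bound in the Kummer directions.

\begin{proposition}\label{thin}
There exists $C_2$, independent of $\ell$, such that for $P$ large and $u\in H^0(X,\mathcal E(D_1))$:
$$\partial_Iu\neq0\quad\Longrightarrow\quad S(I^J)\leq C_2.$$
\end{proposition}

\begin{proof}
Let $\eta$ be given by Lemma \ref{twostep} for the divisor $2D_1$. Choose an integer $\rho>C_1$ with $q^\rho\geq2(r+1)$ and $2dq^{-\rho}\leq\eta$. We set:
$$C_2=r(q-1)(2\rho+1)(C_1+1).$$
Suppose that the assertion fails for some $u$. We may assume that $u$ has a weight. We will construct a function which contradicts Lemma \ref{twostep}.

\medskip

\noindent 1) Among the $I$ with $\partial_Iu\neq0$, choose one for which the triple
$$(S(I^J),\ |I^J|,\ S(I^0))$$
is lexicographically maximal. Then $S(I^J)>C_2$ and $\partial_Iu$ is $B$-invariant. Its weight $N$ satisfies $s_J(N)\leq C_1$ by \eqref{socle}.

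There are more than $(2\rho+1)(C_1+1)$ positions $i\in J$ at which some entry of $I$ has a non-zero digit in base $q$. So we can choose such an $i$ with:
$$\{i-\rho,\ldots,i+\rho\}\subset J,\qquad N_{i-\rho}=\cdots=N_{i+\rho}=0.$$
By \eqref{digits}, we have:
\begin{equation}\label{smallnu}
\nu_j(N)<q^{i-\rho-j}\quad\text{for }i+1\leq j\leq i+\rho+1.
\end{equation}

Let $M$ be an integer with $q^{i-\rho}\leq M<q^{i+1}$, and let $j=i+\rho+1$. Then $q^{i-\rho-j}<\nu_j(M)\leq q^{-\rho}$. Hence $\nu_j(N-M)\geq1-q^{-\rho}$. So the digits of $N-M$ in positions $i+1,\ldots,i+\rho$ all equal $q-1$, and:
\begin{equation}\label{borrow}
s_J(N-M)>C_1.
\end{equation}

\medskip

\noindent 2) Choose $l_0$ and $\pi\in[q^i,q^{i+1})$ such that the digit of $\pi$ in the base $p$ expansion of $I_{l_0}$ is non-zero. Set $u'=\partial_{I-\pi\ee_{l_0}}u$. It has weight $N-\pi$, and $\partial_{\pi\ee_{l_0}}u'\neq0$.

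Let $I'$ be maximal, for the digitwise order in base $p$, among the indices with $\partial_{I'}u'\neq0$. Then $\partial_{I'}u'$ is $B$-invariant, so $s_J(N-\pi+|I'|)\leq C_1$. There is no carry in the sum of $I-\pi\ee_{l_0}$ and $I'$. By the choice of $I$, either $I'=\pi\ee_l$ for some $l$, or $|I'^J|\leq\pi/p$. In the second case:
$$|I'|\leq\frac\pi2+rq^{i-\rho},$$
so $M=\pi-|I'|$ contradicts \eqref{borrow}. Thus:
$$b(u')=u'+\sum_lb_l^\pi\,u^{(l)},\qquad u^{(l)}\in H^0(X,\mathcal W_N(D_1)),\quad u^{(l_0)}\neq0.$$

\medskip

\noindent 3) Since $\mu_{\max}(\mathcal W_N)\leq1$, (V3) gives a morphism $\lambda:\mathcal W_N\to\mathcal O_X(D_1)$ with $\lambda(u^{(l_0)})\neq0$. It is the product with a row vector whose entries are $B$-invariant of weight $-N$. Set $y=\lambda u'$ and $y_l=\lambda u^{(l)}$. Then $y$ has weight $-\pi$, and:
$$b(y)=y+\sum_lb_l^\pi y_l,\qquad y_l\in H^0(X,\mathcal O_X(2D_1)).$$
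In particular $y\neq0$. Away from $P$, the poles of $y$ are bounded by $2D_1$.

Let $w\mid P$ have type $j$, and use the coordinates of \eqref{lattice}. In each coordinate, the least valuation attained on $\mathcal W_N$ exceeds the bound in \eqref{lattice} by less than $1$. The excess is $\nu_j(N)$ if $j-1\in J$. Since $\lambda$ is integral on $\mathcal W_N$ at $w$, we get:
$$w(y)>-1,\qquad\text{and}\qquad w(y)\geq-\nu_j(N)\ \text{ if }j-1\in J.$$

\medskip

\noindent 4) Let $v_l$ be as in Lemma \ref{primitive}, and set $y^0=y-\sum_ly_lv_l$. It is $B$-invariant of weight $-\pi$. If it is non-zero, \eqref{stick} gives $w(y^0)\equiv-\nu_j(\pi)\pmod{\mathbb Z}$. Since $w(y^0)>-1$, we always have $w(y^0)\geq-\nu_j(\pi)$.

Write $j=i+s$ with $1\leq s\leq m$. Then $q^{-s}<\nu_j(\pi)\leq q^{1-s}$. If $s\leq\rho+1$ and $P$ is large, \eqref{smallnu} gives:
$$w(y^0)\geq-\max\{\nu_j(N),\epsilon_P\}>-\nu_j(\pi),$$
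so that $w(y^0)\geq0$. Therefore $w(y)\geq-\epsilon_P$ for $s\leq\rho+1$, and $w(y)\geq-\epsilon_P-q^{1-s}$ for all $s$. These bounds depend only on the type of $w$, so they hold on $k[G]y$. For $P$ large:
$$h_{2D_1}(k[G]y)\leq d(m\epsilon_P+q^{-\rho})\leq\eta.$$
This contradicts Lemma \ref{twostep}, applied with $F'=F$.
\end{proof}

\subsection{Cancelling the poles}${}$

\medskip

For $\delta>0$, we set:
$$\mathcal A_\delta=\Big\{n\in\mathbb Z,\ \Big|\frac n{Q-1}-\frac1{q^2-1}\Big|\leq\delta\Big\}.$$

\begin{proposition}\label{denominator}
Let $D$ be an effective divisor of $F$. There exist $\delta$, $\ell$ and $\varepsilon>0$, with:
\begin{equation}\label{sizes}
0<\delta\leq\frac1{2(q^2-1)},\qquad R\leq\frac{\delta(Q-1)}{3q^2},
\end{equation}
such that the following holds for $P$ large. If $y\in Lk$ and $h_D(y)\leq\varepsilon$, there is a non-zero $u$ in the $F'k$-span of $U$ such that, for all $n\in\mathcal A_\delta$ and all $l$:
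$$(uy)_n=0,\qquad\partial_{n\ee_l}(uy)=0.$$
\end{proposition}

\begin{proof}${}$\par
\noindent 1) Choose $D_1$ of degree at least $\deg(D+2D_0)+2g+2$, and let $C_1,C_2$ be as above. Let $\mathcal S\subset\mathbb R/\mathbb Z$ be the set of sums of at most $C_1+C_2$ terms of the form $\pm p^{-a}$, $a\geq0$. It is compact, it contains $0$, and its elements have $p$-power order. So its distance $2\delta$ to $1/(q^2-1)$ is positive. Choose $\ell$ with $(r+1)q^{-\ell}<\delta$ and $6q^{2-\ell}\leq\delta$. Then \eqref{sizes} holds.

Let $v\in H^0(X,\mathcal E(D_1))$. If $\partial_{n\ee_l}v\neq0$, then $n/(Q-1)$ is within $q^{-\ell}$ of $\mathcal S$, by Proposition \ref{thin}. Suppose next that the component of $v$ of weight $n$ is non-zero. Some $\partial_I$ maps it to a non-zero $B$-invariant section. Then $s_J(n+|I|)\leq C_1$ and $S(I^J)\leq C_2$, so $n/(Q-1)$ is within $(r+1)q^{-\ell}$ of $\mathcal S$. In both cases $n\notin\mathcal A_\delta$.

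\medskip

\noindent 2) Let $\varepsilon=q^{-(\ell+r)(r+1)}$. Let $X'$ be the curve of $F'k$. We divide degrees on $X'$ by $[F'k:Fk]$. Let $\mathcal U'\subset\mathcal E'$ be the pull-backs of $\mathcal U\subset\mathcal E$. Let $\widetilde{\mathcal E}$ be the bundle on $X'$ with generic fiber $(Lk)^{q-1}$ defined by the conditions \eqref{lattice}. Above $P$, the cover $X'\to X$ is \'etale. Elsewhere, $D_0$ bounds the different of $F_Pk/Fk$. Hence:
$$\mathcal E'\subset\widetilde{\mathcal E}\subset\mathcal E'(D_0).$$

The sections $v$ of $\mathcal U'$ with $yv\in\widetilde{\mathcal E}(D)$ form a subsheaf of normalized colength at most $(q-1)|G|h_D(y)$. This is at most the rank of $\mathcal U$. By Lemma \ref{bottom}, this subsheaf has slope at least $-\deg D_0-2$. So does the first step $\mathcal U_1$ of its Harder--Narasimhan filtration, which is semistable.

Multiplication by $y$ maps $\mathcal U_1$ to $\mathcal E'(D+D_0)$. Let $\mathcal E^+\subset\mathcal E$ be the part of the Harder--Narasimhan filtration with slopes at least $-\deg(D+2D_0)-2$. By (V1), the image lies generically in the pull-back of $\mathcal E^+$. By (V3), $\mathcal E^+(D_1)$ is generated by its global sections.

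Thus, for a non-zero vector $v$ in the generic fiber of $\mathcal U_1$, the vector $yv$ lies in the $F'k$-span of $H^0(X,\mathcal E(D_1))$. By 1), we can take for $u$ any non-zero coordinate of $v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The distribution of poles}\label{Poles}

\subsection{Linear recurrences}${}$

\medskip

\begin{lemma}\label{recurrence}
Assume \eqref{sizes}. Let $(y_n)_{n\in\mathbb Z/(Q-1)\mathbb Z}$ be a family in $\overline K$ whose non-zero terms are linearly independent over $k$. Suppose that for each $c\geq0$ there are $u_0,\ldots,u_{R-1}\in\overline K$, not all zero, such that:
$$\forall n\in\mathcal A_\delta,\quad\sum_{s=0}^{R-1}u_s\,y_{q^c(n-s)}=0.$$
Then $y_n=0$ for all $n\in\mathcal A_{\delta/4}$.
\end{lemma}

\begin{proof}
Say that a sequence $\mathbb Z\to\overline K$ has \emph{order} $e$ if its translates span a space of dimension $e$. Its \emph{roots} are the eigenvalues of the shift on this space. Two sequences of order less than $R$ which agree on $2R$ consecutive integers are equal.

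We solve the recurrence in both directions. This gives, for each $c$, a unique sequence $Y_c$ of order less than $R$ with $Y_c(n)=y_{q^cn}$ on $\mathcal A_{\delta/2}$. In particular $Y_{c+m}=Y_c$. Let $Z_c$ be the set of roots of $Y_c$.

The map $n\mapsto q^2n-(Q-1)$ sends $\mathcal A_{\delta/(2q^2)}$ into $\mathcal A_{\delta/2}$. The first of these intervals contains at least $2R$ integers. Therefore:
$$\forall n\in\mathbb Z,\quad Y_{c+2}(n)=Y_c(q^2n-Q+1).$$
So every element of $Z_{c+2}$ is the $q^2$-th power of an element of $Z_c$. After $m$ steps, we see that $z\mapsto z^{Q^2}$ permutes the finite set $Z_0$. Hence $Z_0\subset k$, and the minimal recurrence of $Y_0$ has coefficients in $k$.

For $n\in\mathcal A_{\delta/4}$, the element $y_n$ is thus a $k$-linear combination of $y_{n-1},\ldots,y_{n-R+1}$. By the independence assumption, it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{spread}}${}$

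\medskip

Let $\delta,\ell,\varepsilon$ be given by Proposition \ref{denominator}. Let $y\in Lk$ with $h_D(y)\leq\delta\varepsilon/4$.

\medskip

\noindent 1) Let $u=\sum_{s<R}u_s$ be the decomposition by weights of the element given by Proposition \ref{denominator}. Then $\sum_su_sy_{n-s}=0$ for $n\in\mathcal A_\delta$. If we replace the isomorphism $a\mapsto\bar a$ by $a\mapsto\bar a^{q^c}$, we get a recurrence of the same form for $n\mapsto y_{q^cn}$. Non-zero elements of distinct weights are linearly independent. By Lemma \ref{recurrence}:
$$\forall n\in\mathcal A_{\delta/4},\quad y_n=0.$$

\medskip

\noindent 2) We use the argument behind the BCH bound. Let $\psi(a)=\sum_n\psi_na^n$ be a non-zero function from $\mathbb F^\times$ to $Lk$, with $\psi_n=0$ for $n\in\mathcal A_{\delta/4}$. Let $w$ be a place. Divide $\psi$ by a coefficient of least valuation and reduce at $w$. The result is a power of $a$ times a non-zero polynomial of degree at most $Q-2-|\mathcal A_{\delta/4}|$. So $w(\psi(a))$ takes its minimal value for at least $|\mathcal A_{\delta/4}|+1\geq\delta Q/4$ elements $a$.

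We apply this to $\psi(\bar a)=\sigma_a(y)$. The masses of the places are invariant under $G$, so summing over $w$ gives:
$$h_D(k[T]y)\leq\frac4\delta\cdot\frac1{|T|}\sum_{\sigma\in T}h_D(\sigma y)=\frac4\delta\,h_D(y)\leq\varepsilon.$$

\medskip

\noindent 3) Proposition \ref{denominator} therefore applies to each component $y_N$. With the corresponding $u$, we get for $n\in\mathcal A_\delta$:
$$0=\partial_{n\ee_l}(uy_N)=\sum_{s=0}^{R-1}\partial_{s\ee_l}(u)\,\partial_{(n-s)\ee_l}(y_N).$$
Indeed, reducing a product modulo $b_l^Q-b_l$ only affects exponents less than $R$, and $R\leq n<Q-1$. The same holds for the other choices of $a\mapsto\bar a$. The elements $\partial_{n\ee_l}y_N$, $1\leq n\leq Q-1$, have distinct weights. By Lemma \ref{recurrence}, $\partial_{n\ee_l}y_N=0$ for $n\in\mathcal A_{\delta/4}$. Since $B$ is abelian, these operators kill all of $k[G]y=k[B]k[T]y$.

\medskip

\noindent 4) Let $B_l\simeq\mathbb F$ be the $l$-th coordinate line of $B$. Let $z\in k[G]y$ and let $w$ be a place. After replacing $z$ by a conjugate under $B_l$, the minimum of $w(b(z))$ on $B_l$ is attained at some $b\neq0$. By 2) and 3), it is attained by at least $\delta Q/4$ elements of $B_l$. So, for every subspace $V\subset k[G]y$:
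$$h_D(k[B_l]V)\leq\frac4\delta\,h_D(V).$$
Since $k[G]y=k[B_1]\cdots k[B_\kappa]k[T]y$, Theorem \ref{spread} holds with $C=(4/\delta)^{r+1}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Small points}

\subsection{One prime: proof of Theorem \ref{relative}}\label{OnePrime}${}$

\medskip

Let $D=D_\phi$ and $\rho=\deg D+3$. Let $\eta\in(0,1)$ be small enough for Lemmas \ref{runs} and \ref{twostep}. Let $x\in L$, and set:
$$V=\sum_{s=0}^{\rho+2}k[G]\,\phi_{t^s}(x).$$
By \eqref{compare} and Theorem \ref{spread}, we have $h_D(V)\leq\eta$ if $P$ is large and $\hh(x)$ is less than a suitable positive constant. We assume this from now on.

As in \cite{AT}, we extend scalars and work in $\mathbb L=L\otimes_{\mathbb F_q}\mathbb F$. The maps $\tau$, $\phi_a$ and the elements of $G$ act $\mathbb F$-linearly on $\mathbb L$. So $\mathbb L$ is an $\mathbb F[t]$-module via $\phi$, with a commuting action of $\mathbb F[G]$. Its torsion submodule is $\phi(L)_{\rm tors}\otimes\mathbb F$.

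By Lemma \ref{galois}, torsion elements are $B$-invariant. A non-zero torsion element of weight $N\neq0$ lies in $\phi[P]\otimes\mathbb F$. Its weight is then a power of $q$, and it is killed by $t-\bar t^{\,N}$.

For $c\in\mathbb Z/m\mathbb Z$, let $\iota_c:\mathbb L\to Lk$ send $z\otimes\zeta$ to $z\zeta^{q^c}$. The kernels of these maps have trivial intersection. The map $\iota_c$ multiplies weights by $q^c$, and:
$$\iota_c(\tau y)=\iota_{c-1}(y)^q.$$
We set $M_n=\sum_{s\leq n}\mathbb F[G]\phi_{t^s}(x)\subset\mathbb L$. Then $\iota_c(M_{\rho+2})\subset V$ for all $c$.

\begin{lemma}\label{eigen}
If $y\in M_2$ is $B$-invariant of weight $N\neq0$, then $y$ is torsion.
\end{lemma}

\begin{proof}
We may assume that $y\neq0$. Lemma \ref{runs}, applied to a non-zero $\iota_c(y)$, gives $\nu_i(N)<1-\eta$ for all $i$. Call a place $w\mid P$ \emph{good} if $w(V)\geq-\eta$. The other places above $P$ have total mass at most $1$.

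For a good place $w$ of type $j$, set $w_i=w\circ\iota_{j-i}$. If $z\in M_{\rho+2}$ is $B$-invariant of weight $N$, then \eqref{stick} gives $w_i(z)\geq\nu_i(N)$. We also have $w_i(\tau^sz)=q^sw_{i+s}(z)$.

Choose $e$ with $N_e\neq0$. Set $y^{(0)}=y$ and:
$$y^{(n+1)}=\phi_t(y^{(n)})-\bar t^{\,q^{e-n}}y^{(n)}.$$
We show by induction on $n\leq\rho$ that $w_i(y^{(n)})\geq1$ for $e-n<i\leq e$ and all good $w$.

Assume this for some $n<\rho$. Let $e-n\leq i\leq e$ and $s\geq1$. If $i+s\leq e$, the induction hypothesis gives $w_i(\tau^sy^{(n)})\geq1$. Otherwise \eqref{digits} gives:
$$w_i(\tau^sy^{(n)})\geq q^s\nu_{i+s}(N)\geq N_e\geq1.$$
The coefficients of $\phi_t$ are integral, so it remains to consider the term:
$$(t\otimes1-1\otimes\bar t^{\,q^{e-n}})\,y^{(n)}.$$
For $i>e-n$, we use the induction hypothesis. For $i=e-n$, the first factor maps under $\iota_{j-i}$ to $t-\bar t^{\,q^j}$, which has valuation at least $1$. This completes the induction.

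So each $\iota_c(y^{(\rho)})$ has valuation at least $1$ on a set of places of mass at least $\rho-1>\deg D+\eta$. By \eqref{zeros}, it is zero. Hence $y^{(\rho)}=0$.
\end{proof}

\begin{lemma}\label{allweights}
Every element of $M_0$ of non-zero weight is torsion.
\end{lemma}

\begin{proof}
Suppose not. The augmentation ideal of $\mathbb F[B]$ is nilpotent. So we can choose a non-torsion $y\in M_0$, of weight $N\neq0$, such that $\partial_Iy$ is torsion whenever $I\neq0$ and $N+|I|\not\equiv0\pmod{Q-1}$.

If $N+\pi\not\equiv0$, then $\partial_{\pi\ee_l}y$ is torsion. It vanishes unless $N+\pi$ is congruent to a power of $q$. This happens for at most one $\pi$, because a sum of two powers of $p$ less than $Q$ determines its terms, even modulo $Q-1$.

If $N+\pi\equiv0$, consider $\partial_{\pi'\ee_{l'}}\partial_{\pi\ee_l}y$. For $\pi'\neq\pi$ it vanishes, since $\partial_{\pi'\ee_{l'}}y$ is torsion and thus $B$-invariant. For $\pi'=\pi$ it is torsion of weight $\pi$.

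Hence one non-zero polynomial of $\mathbb F[t]$, of degree at most $2$, kills all these torsion elements. Let $y'\in M_2$ be the image of $y$ under this polynomial. It has weight $N$ and it is not torsion. By Lemma \ref{eigen}, it is not $B$-invariant. Therefore $N\equiv-\pi$ for some $\pi$, and $b(y')-y'$ is $G$-invariant for all $b\in B$. Lemma \ref{twostep} shows that $\iota_c(y')=0$ for all $c$, a contradiction.
\end{proof}

We can now prove Theorem \ref{relative}. By Lemma \ref{allweights}, $T$ acts trivially on $M_0$ modulo torsion. So does its normal closure $G$. Let $x_0\in L$ be the average of $x$ over $T$. Then $x-x_0$ is torsion, and it lies in $F'+\Gamma_P$ by Lemma \ref{galois}.

The map $b\mapsto b(x_0)-x_0$ is a $T$-equivariant homomorphism from $B$ to $\phi(L)_{\rm tors}$. So it takes its values in $\phi[P]$ and it is $A/P$-linear. Since $B$ is a subspace of $\phi[P]^r$, this map has the form $b\mapsto b(z)-z$ with $z\in\Gamma_P$. Averaging $z$ over $T$ changes it by an element of $\phi[P]$, so we may assume that $z$ is $T$-invariant. Then $x_0-z\in L^G=F'$. \qed

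\subsection{All primes: proof of Theorem \ref{main}}\label{AllPrimes}${}$

\medskip

Let $\varepsilon,m_0$ be as in Theorem \ref{relative}, with $m_0$ so large that no $P\in\Sigma$ has degree at least $m_0$. Let $F_1$ be the compositum of $F$ and of the $F_P$ with $\deg P<m_0$. It is a finite extension of $F$. Let $x\in F_{\rm sf}$ with $\hh(x)\leq\varepsilon$.

\medskip

\noindent 1) We have $x\in F_1F_{P_1}\cdots F_{P_n}$, for distinct $P_i$ of degree at least $m_0$. Let $F_i'$ be the compositum of $F_1$ and of the $F_{P_j}$, $j\neq i$. It is $P_i$-admissible. By Theorem \ref{relative}, there are $y_i\in\Gamma_{P_i}$ with $x-y_i\in F'_i$. Then $x-\sum_iy_i$ lies in every $F'_i$. By Lemma \ref{galois}, the fields $F_1F_{P_i}$ are linearly disjoint over $F_1$, so $\bigcap_iF'_i=F_1$. Thus:
$$x=x_1+z,\qquad x_1\in F_1,\quad z\in\Gamma.$$

\medskip

\noindent 2) Let $C$ be the sum of the canonical heights of a finite set of generators of $\Gamma_0$ over $\mathbb F_q[t]$. By Euclidean division, every element of $\Gamma$ is congruent modulo $\Gamma_0$ to a point of canonical height at most $C$. The field $F_1$ has finitely many points with $\hh\leq C+1$. Choose $n_1$ such that their number is at most $q^{n_1}$, and set:
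$$c=\min\{\varepsilon,\ q^{-n_1\deg t}\}.$$

Suppose that $\hh(x)<c$. Let $a\in\mathbb F_q[t]$ have degree at most $n_1$ in $t$. Then $\hh(\phi_a(x))\leq1$. So $\phi_a(x_1)$ is congruent modulo $\Gamma_0$ to a point of $F_1$ with $\hh\leq C+1$. There are $q^{n_1+1}$ such $a$, and two of them give the same point. Hence $x_1\in\Gamma$, and therefore $x\in\Gamma$. \qed

\subsection{Division points of Stark units}${}$

\medskip

Let $E/H$ be a finite separable extension, and let $O_E$ be the integral closure of $A$ in $E$. The module of Stark units $U_{St}(\phi/O_E)$ is an $A$-lattice in $E\otimes_KK_\infty$, of finite index in Taelman's unit module (\cite{ANT}, Section 2.2). So $\exp_\phi(U_{St}(\phi/O_E))$ is a finitely generated submodule of $\phi(O_E)$, and Theorem \ref{main} applies to it.

\begin{corollary}
There exists $c>0$ with the following property. Let $x$ lie in the field generated over $E$ by the division points of $\exp_\phi(U_{St}(\phi/O_E))$ of squarefree level. If $\hh(x)<c$, then there are $a\in A\setminus\{0\}$ and a Stark unit $u$ such that:
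$$\phi_a(x)=\exp_\phi(u).$$
\end{corollary}

\begin{example}
Let $A=\mathbb F_q[\theta]$, let $\phi=C$ be the Carlitz module, and let $E=K$. The Stark units are the $A$-multiples of $\zeta_A(1)$, and $\exp_C(\zeta_A(1))=1$. Let $x$ lie in the field generated by the roots of all the polynomials $C_P(X)-1$. If $\hh(x)$ is less than a positive constant depending only on $q$, then $C_a(x)=C_b(1)$ for some $a,b\in A$ with $a\neq0$.

For $q>2$ these exceptions are necessary. Indeed $1$ is not a torsion point, and a root of $C_P(X)-1$ has height $q^{-\deg P}\,\hh(1)$.
\end{example}

\begin{remark}
We used the squarefree hypothesis through the tameness of $F(\phi[P])/F$, which gives the bundles $\mathcal W_N$. The step from level $P^{e-1}$ to level $P^e$ is wildly ramified for $e\geq2$, and the construction above does not apply to it.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
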